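\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\NVM}{\operatorname{NVM}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title[Gaussian approximation for the noisy voter model]{A short proof of Gaussian approximation for the noisy voter model density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the noisy voter model, the vertices of a finite set $V$ hold opinions $0$ or $1$. At each step a random vertex tosses a fair coin for its new opinion with probability $p$, and otherwise copies a vertex sampled from a transition matrix $P$. Pymar and Rivera proved a Berry--Esseen bound for the equilibrium density $S=\sum_x\pi(x)\xi(x)$, where $\pi$ is the stationary distribution of $P$.

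We give a short, self-contained proof of their theorem. It looks at a single step of the chain and needs no dual process. It also gives a stronger result: the Kolmogorov distance between the standardised density and a standard Gaussian is at most $4\max_x\pi(x)/(p\sqrt{\Var S})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The voter model \cite{CS,HL} describes a population whose members repeatedly copy one another's opinions. On a finite connected graph it ends in consensus. The noisy voter model \cite{GM,Kir} also allows spontaneous changes of opinion, and so has a non-trivial equilibrium. Pymar and Rivera \cite{PR} studied the density of opinion $1$ in this equilibrium. Their main theorem \cite[Theorem 1]{PR} is a quantitative central limit theorem, valid for every irreducible imitation matrix, and all of their Gaussian limits are deduced from it.

The proof in \cite{PR} has two parts. The first applies a theorem of R\"ollin \cite{Rol}, which extends the version of Stein's method used by Rinott and Rotar \cite{RR} for the antivoter model and is proved by smoothing and a recursive inequality. This leaves the variance of $\Psi$, the weighted proportion of disagreeing pairs, to be estimated. The second part constructs a dual system of coalescing random walks with absorption, and bounds that variance through successive optional stopping arguments for two, three and four particles. We know of no other proof in the literature.

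Here each part is replaced by a few lines. The main observation is that a change of opinion at one vertex moves a suitable multiple of $\Psi$ by no more than it moves the density. By monotonicity, no function with this property can have a larger variance than the density (Lemma~\ref{lem:compare}). This removes the dual process altogether. For the first part, one application of Taylor's formula takes the place of R\"ollin's theorem, and it gives a smaller error term.

The techniques have the following sources. The use of two consecutive states of the chain, and the identities \eqref{eq:drift} and \eqref{eq:square} below, come from \cite{PR}. In Section~\ref{sec:stein} we use R\"ollin's idea \cite{Rol} of expanding an antiderivative of the solution to Stein's equation. We combine it with the shift of threshold that is standard for bounded couplings; see Shao and Su \cite{SS} and Chen, Goldstein and Shao \cite[Theorem 3.5]{CGS}. The proof of Lemma~\ref{lem:compare} is a variant of Ollivier's variance bound for chains that contract Lipschitz functions \cite[Proposition 32]{Oll}; for such contraction in monotone chains, see Salez \cite{Sal}. That lemma could also be derived from Harris's correlation inequality \cite{Har} by a comparison argument of Newman \cite{New}. None of these results is assumed below.

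The rest of this section defines the model and states the results. Section~\ref{sec:basic} computes the effect of one step of the chain and deduces the corollaries, and Section~\ref{sec:gauss} proves the theorem. The Appendix verifies the classical bounds on the solution to Stein's equation.

\subsection{The model and the density}
Let $P$ be an irreducible transition matrix on a set $V$ of $n$ vertices, with stationary distribution $\pi$. We do not assume reversibility. Fix $p\in(0,1]$ and write $q=1-p$. The noisy voter model $\NVM(V,P,p)$ is the Markov chain on $\{0,1\}^V$ in which a step from $\xi$ picks a uniform vertex $x$ and replaces $\xi(x)$ by
\[
0\ \text{ with probability } p/2,\qquad 1\ \text{ with probability } p/2,\qquad \xi(y)\ \text{ with probability } qP(x,y),\quad y\in V.
\]
Its transition matrix $Q$ is irreducible, and so has a unique stationary distribution $\Gamma$.

From now on $\xi\sim\Gamma$, and functions on $\{0,1\}^V$ are regarded as random variables by evaluating them at $\xi$. The density, its variance and its standardisation are
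\[
S:=\sum_{x\in V}\pi(x)\xi(x),\qquad \sigma^2:=\Var(S),\qquad W:=\frac{S-1/2}{\sigma}.
\]
Lemma~\ref{lem:step} shows that $\E(S)=1/2$ and $\sigma>0$.

\subsection{Results}
As in \cite{PR}, put $\pi^*:=\max_x\pi(x)$, $\nu^2:=\sum_x\pi(x)^2$ and
\[
\Psi:=\frac1{\nu^2}\sum_{x,y\in V}\pi(x)^2P(x,y)\ind{\xi(x)\ne\xi(y)}.
\]
Let $\Phi$ be the standard Gaussian distribution function, and let $d_K:=\sup_{t\in\R}|\Prob(W\le t)-\Phi(t)|$. For a sequence of models $\NVM(V_n,P_n,p_n)$ with $|V_n|=n$, each quantity carries the subscript $n$.

\begin{theorem}[Gaussian approximation]\label{thm:main}
Every noisy voter model $\NVM(V,P,p)$ satisfies
\begin{equation}\label{eq:main1}
d_K\le\frac{4\pi^*}{\sigma}+\frac{q\nu^2}{p\sigma^2}\sqrt{\Var(\Psi)}
\end{equation}
and
\begin{equation}\label{eq:main2}
\Var(\Psi)\le4\sigma^2(\pi^*)^2\nu^{-4}.
\end{equation}
Consequently $d_K\le 4\pi^*/(p\sigma)$, and $W_n$ converges in distribution to $\mathcal N(0,1)$ whenever $\pi_n^*/(p_n\sigma_n)\to0$.
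\end{theorem}

This contains all three assertions of the theorem of Pymar and Rivera, which we record in their original form with an explicit constant.

\begin{corollary}[{\cite[Theorem 1]{PR}}]\label{cor:PR}
With $C=2$, every $\NVM(V,P,p)$ satisfies
\[
d_K\le C\Big\{\Big(\frac{\pi^*}{\sigma}\Big)^3\frac np+\Big(\frac{\pi^*}{\sigma}\Big)^2\sqrt{\frac np}+\frac{\nu^2}{p\sigma^2}\sqrt{\Var(\Psi)}\Big\}
\quad\text{and}\quad
\Var(\Psi)\le16\sigma^2(\pi^*)^2\nu^{-4}.
\]
If $\frac n{p_n}\big(\frac{\pi_n^*}{\sigma_n}\big)^3+\frac{\pi_n^*}{\sigma_np_n}\to0$, then $W_n$ converges in distribution to $\mathcal N(0,1)$.
\end{corollary}

We also obtain a criterion that does not involve $\sigma$.

\begin{corollary}[A condition on $\pi$ and $p$ alone]\label{cor:simple}
Every $\NVM(V,P,p)$ satisfies $d_K\le8\pi^*/(p\nu)$.
\end{corollary}

For fixed $p$ it is therefore enough that $\pi_n^*/\nu_n\to0$, whereas \cite[Corollary 3]{PR} asks for $\pi_n^*/\nu_n=o(n^{-1/3})$. The finer estimates of $\Var(\Psi)$ obtained in \cite{PR} for the cycle and the two-dimensional torus are separate results, which we do not revisit. They can be inserted into \eqref{eq:main1} unchanged.

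\section{Basic properties of one step}\label{sec:basic}

Let $\xi'$ be obtained from $\xi$ by one step of the chain, so that $\xi'\sim\Gamma$ as well. Write $S'$ and $W'$ for the values of $S$ and $W$ at $\xi'$, and set $\lambda:=p/n$. For $g:\{0,1\}^V\to\R$ we have $Qg=\E(g(\xi')\mid\xi)$. Since $g(\xi')$ and $g(\xi)$ have the same law,
\begin{equation}\label{eq:dirichlet}
\Var(g)=\Cov(g,Qg)+\tfrac12\E\big[(g(\xi')-g(\xi))^2\big].
\end{equation}

\begin{lemma}\label{lem:step}
We have $|S'-S|\le\pi^*$ and
\begin{align}
QS&=(1-\lambda)S+\lambda/2,\label{eq:drift}\\
\E\big[(S'-S)^2\mid\xi\big]&=\frac{\nu^2}{n}\Big(\frac p2+q\Psi\Big),\label{eq:square}\\
\E\big[(S'-S)^2\big]&=2\lambda\sigma^2.\label{eq:energy}
\end{align}
Moreover, $\E(S)=1/2$ and $4\sigma^2\ge\nu^2$.
\end{lemma}

\begin{proof}
Averaging over the updated vertex and using $\pi P=\pi$,
\[
QS-S=\frac1n\sum_x\pi(x)\Big(\frac p2+q\sum_yP(x,y)\xi(y)-\xi(x)\Big)=\frac1n\Big(\frac p2+qS-S\Big).
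\]
This is \eqref{eq:drift}, and taking expectations gives $\E(S)=1/2$. Given $\xi$, vertex $x$ changes opinion with probability $\frac1n\big(\frac p2+q\sum_yP(x,y)\ind{\xi(x)\ne\xi(y)}\big)$, in which case $|S'-S|=\pi(x)$. This gives \eqref{eq:square} and $|S'-S|\le\pi^*$. Identity \eqref{eq:energy} follows from \eqref{eq:dirichlet} with $g=S$ and \eqref{eq:drift}. Finally, \eqref{eq:square} and \eqref{eq:energy} give $2\lambda\sigma^2\ge\lambda\nu^2/2$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:PR} and~\ref{cor:simple} from Theorem~\ref{thm:main}]
Lemma~\ref{lem:step} gives $2\lambda\sigma^2\le(\pi^*)^2$, so $4\pi^*/\sigma\le2(\pi^*/\sigma)^3n/p$. Hence \eqref{eq:main1} implies the first bound of Corollary~\ref{cor:PR}, and its other two assertions are immediate. For Corollary~\ref{cor:simple}, use $\sigma\ge\nu/2$.
\end{proof}

\section{Gaussian approximation: proof of Theorem~\ref{thm:main}}\label{sec:gauss}

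\subsection{Proof of equation~\eqref{eq:main1}}\label{sec:stein}
Put $A:=\pi^*/\sigma$, $D:=W'-W$ and $T:=\E(D^2\mid\xi)/(2\lambda)$. By Lemma~\ref{lem:step},
\[
|D|\le A,\qquad \E(D\mid\xi)=-\lambda W,\qquad \E(T)=1,\qquad T=\frac{\nu^2}{2p\sigma^2}\Big(\frac p2+q\Psi\Big).
\]
Thus $\varepsilon:=2\E|T-1|$ is at most the last term of \eqref{eq:main1}, and it suffices to prove $d_K\le4A+\varepsilon$.

Fix $t\in\R$. Lemma~\ref{lem:stein} in the Appendix provides a Lipschitz function $f$ with $|f|\le3/2$, $|f'|\le2$ and
\[
f'(w)=wf(w)+\ind{w\le t-A}-\Phi(t-A).
\]
Define $h(w):=\sup_{|u|\le A}f'(w+u)$, so that $|h|\le2$. For $|u|\le A$ we have $\ind{w+u\le t-A}\le\ind{w\le t}$ and
\[
(w+u)f(w+u)-wf(w)=w\big(f(w+u)-f(w)\big)+uf(w+u)\le\big(2|w|+\tfrac32\big)A.
\]
Therefore
\begin{equation}\label{eq:h}
h(w)-wf(w)\le\big(2|w|+\tfrac32\big)A+\ind{w\le t}-\Phi(t-A).
\end{equation}

Let $F$ be an antiderivative of $f$. By Taylor's formula,
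\[
F(W')-F(W)=Df(W)+D^2\int_0^1(1-s)f'(W+sD)\,ds\le Df(W)+\tfrac12D^2h(W).
\]
The left-hand side has mean zero, because $W'$ and $W$ have the same law. Take expectations, conditioning first on $\xi$, and divide by $\lambda$. Then use $|h|\le2$, followed by \eqref{eq:h} and $\E|W|\le1$:
\[
0\le\E\big[Th(W)-Wf(W)\big]\le\varepsilon+\E\big[h(W)-Wf(W)\big]\le\varepsilon+\tfrac72A+\Prob(W\le t)-\Phi(t-A).
\]
Since $\Phi'\le1/2$, we conclude that $\Phi(t)-\Prob(W\le t)\le4A+\varepsilon$ for all $t$.

The same argument applies to $(-W,-W')$, with the same $A$ and $T$. At the point $-s$ it gives $\Prob(W<s)-\Phi(s)\le4A+\varepsilon$. Letting $s\downarrow t$ proves \eqref{eq:main1}.\qed

\subsection{Bounding $\Var(\Psi)$}
For $c\ge0$, call $g:\{0,1\}^V\to\R$ \emph{$c$-Lipschitz} if changing the opinion of any one vertex $x$ changes $g$ by at most $c\pi(x)$. Equivalently, $cS+g$ and $cS-g$ are both non-decreasing in the coordinatewise order.

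\begin{lemma}[The density has the largest variance]\label{lem:compare}
If $g$ is $c$-Lipschitz, then $\Var(g)\le c^2\sigma^2$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of the variances of $1$-Lipschitz functions. Such a function has oscillation at most $1$, so $M$ is finite. By scaling, every $c$-Lipschitz function has variance at most $c^2M$, and we must show that $M\le\sigma^2$.

Setting one opinion to $0$, to $1$, or to another vertex's opinion is an order-preserving map of $\{0,1\}^V$. A step of the chain applies one of these maps, with probabilities that do not depend on the configuration. Hence $Q$ preserves non-decreasing functions. If $g$ is $1$-Lipschitz, then by \eqref{eq:drift} both functions
\[
Q(S\pm g)=(1-\lambda)S\pm Qg+\lambda/2
\]
are non-decreasing. So $Qg$ is $(1-\lambda)$-Lipschitz, and Cauchy--Schwarz gives $\Cov(g,Qg)\le(1-\lambda)M$. Also $|g(\xi')-g(\xi)|\le|S'-S|$, as at most one opinion changes. By \eqref{eq:dirichlet} and \eqref{eq:energy},
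\[
\Var(g)\le(1-\lambda)M+\lambda\sigma^2.
\]
Taking the supremum over $g$ yields $M\le\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already proved \eqref{eq:main1}. Changing the opinion of a vertex $v$ changes $\nu^2\Psi$ by at most
\[
\sum_y\pi(v)^2P(v,y)+\sum_x\pi(x)^2P(x,v)\le2\pi^*\pi(v),
\]
where we used $\pi P=\pi$. So $\Psi$ is $(2\pi^*/\nu^2)$-Lipschitz, and Lemma~\ref{lem:compare} gives \eqref{eq:main2}. Substituting \eqref{eq:main2} into \eqref{eq:main1},
\[
d_K\le\frac{(4p+2q)\pi^*}{p\sigma}\le\frac{4\pi^*}{p\sigma}.\qedhere
\]
\end{proof}

\section*{Appendix}
The following facts are classical; see \cite[Chapter 2]{CGS} for sharper constants.

\begin{lemma}[Stein's equation]\label{lem:stein}
For each $z\in\R$ there is a Lipschitz function $f$ with $|f|\le3/2$, $|f'|\le2$ and
\[
f'(w)=wf(w)+\ind{w\le z}-\Phi(z)\qquad\text{for all }w\in\R,
\]
where $f'(z)$ denotes the left derivative.
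\end{lemma}

\begin{proof}
Let $\varphi:=\Phi'$ and $f(w):=\big(\Phi(\min\{w,z\})-\Phi(w)\Phi(z)\big)/\varphi(w)$. This function is continuous, and differentiating $f\varphi$ gives the equation. The numerator lies between $0$ and $\Phi(w)(1-\Phi(w))\le1-\Phi(|w|)$, so
\[
0\le f(w)\le\frac{1-\Phi(|w|)}{\varphi(w)}=\int_0^\infty e^{-|w|s-s^2/2}\,ds\le\min\Big\{\frac32,\frac1{|w|}\Big\}.
\]
In particular $|wf(w)|\le1$, and the equation gives $|f'|\le2$.
\end{proof}

\end{document}
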